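\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{Singular capillary minimizers from explicit barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Firester, Tsiamis and Wang that minimizers of the capillary energy can have isolated boundary singularities in ambient dimension $8$ when the contact angle is close to $0$, $\pi/2$ or $\pi$.
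We show that strict homogeneous barriers persist when a cone and its contact angle are perturbed, and we write down such barriers for halved Lawson cones and for an algebraic solution of the one-phase problem in $\bR^7$.
The proof needs no global ODE analysis, gluing, or special functions, and every computation can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

Let $X^{n+1}$ be a Riemannian manifold with boundary, and let $g\in C^1(X)$ and $\sigma\in C^1(\partial X;(-1,1))$.
A liquid that fills a region $E\subset X$ has \textit{Gauss free energy}
\[
\cA(E):=\cH^n(\partial^*E\cap\mathring X)-\int_{\partial^*E\cap\partial X}\sigma\,d\cH^n+\int_E g .
\]
The interface of a minimizer meets $\partial X$ at the angle $\theta=\cos^{-1}\sigma$ wherever it is smooth.
We denote by $d(\theta)$ the least $n$ for which some minimizer has a singular point $p\in\partial X$ with $\sigma(p)=\cos\theta$, and we set $d(\theta)=\infty$ if there is no such $n$.
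Interior points are regular for $n\le6$, so a minimizer with contact angle $\theta$ is smooth whenever $n<\min\{d(\theta),7\}$.
The purpose of this paper is to give a simpler proof of the following result of Firester, Tsiamis and Wang~\cite[Theorem~1.1]{FTW}.

\begin{theorem}\label{thm:main}
For every $\theta\in(0,\pi)$ we have $d(\theta)\ge4$.
Moreover, there are $\ve_1,\ve_2>0$ such that:
\begin{enumerate}[$(i)$]
\item if $1-\ve_1<|\cos\theta|<1$, then $5\le d(\theta)\le7$;
\item if $|\cos\theta|\le\ve_2$, then $d(\theta)=7$.
\end{enumerate}
\end{theorem}

The lower bounds are due to Chodosh, Edelen and Li, and we quote them, as~\cite{FTW} does.
By~\cite[Theorem~1.1]{CEL}, the singular points of a minimizer on $\partial X$ form a set of Hausdorff dimension at most $n-4$.
The bound improves to $n-5$ on the part of $\partial X$ where $|\sigma|$ is sufficiently close to $1$, and to $n-7$ where $|\sigma|$ is sufficiently small.
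A negative bound means that the set is empty.
More recently, Wang and Zhang~\cite{WZ} obtained $d(\theta)\ge5$ for all angles, and the preprint~\cite{OAI}, together with~\cite[Theorem~1.4]{CEL}, raises the lower bound in $(i)$ to $7$.
We use neither improvement.

The contribution of~\cite{FTW} is the upper bound, which requires singular minimizers.
They are found in the half-space $\bR^{n+1}_+=\{z\ge0\}$ with $g\equiv0$ and $\sigma\equiv\cos\theta$, where we write $\cA^\theta$ for the energy.
We prove the following two statements from first principles.

\begin{theorem}\label{thm:small}
For every sufficiently small $\theta>0$, there is an $O(5)\times O(2)$-invariant cone in $\bR^8_+$ that minimizes $\cA^\theta$ and has an isolated singularity at the origin.
\end{theorem}

\begin{theorem}\label{thm:large}
Let $n\ge7$ and $1\le k\le n-2$, with $(n,k)\notin\{(7,1),(7,5)\}$.
For every $\theta$ sufficiently close to $\frac\pi2$, there is an $O(n-k)\times O(k)$-invariant cone in $\bR^{n+1}_+$ that minimizes $\cA^\theta$ and has an isolated singularity at the origin.
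\end{theorem}

Theorem~\ref{thm:main} needs only the case $(n,k)=(7,3)$ of Theorem~\ref{thm:large}, but the other cases cost a few lines.

\begin{remark}
By the uniqueness and convergence statements of~\cite[Theorem~1.2]{FTW}, these cones are the ones called $\bC_{7,2,\theta}$ and $\bC_{n,k,\theta}$ there.
We do not use this identification.
Nor do we reprove the further results of~\cite{FTW} that Theorem~\ref{thm:main} does not require, such as the description of the cones at intermediate angles and their minimality at small angles for other pairs $(n,k)$.
\end{remark}

Like~\cite{FTW}, we perturb from the two ends of the range of angles.
As $\theta\downarrow0$, the capillary problem turns into the one-phase Bernoulli problem after a vertical rescaling.
De~Silva and Jerison~\cite{DJ} found the first singular minimizer of that problem, in $\bR^7$, by trapping a cone between a subsolution and a supersolution.
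Their method was extended in~\cite{FTW} to cones with bi-orthogonal symmetry, whose stability had been studied by Hong~\cite{Hong}; see also~\cite{CV} for a cone with other symmetries.
The supersolution in~\cite{FTW} is assembled from two pieces, and its properties are reduced to inequalities for hypergeometric functions that are checked numerically.

At $\theta=\frac\pi2$, the models are halves of the Simons and Lawson cones.
We prove minimality by the sub-calibration method of De~Philippis and Paolini~\cite{DP}, which was adapted to capillary surfaces in~\cite[\S2]{FTW}.
For angles near $\frac\pi2$, the sub-calibration in~\cite{FTW} comes from gluing a compact cap to a normal graph at infinity.
In both regimes, the cones themselves are obtained there from a global analysis of a nonlinear ODE.

\subsection{Outline of the argument}
We treat a barrier as a single homogeneous function whose level sets are the leaves of a foliation.
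Its properties are then inequalities on a compact subset of the sphere.
If these inequalities degenerate only to first order at the cone, they survive smooth perturbations of the cone and of the equation.
This is Lemma~\ref{lem:open}, and it replaces the gluing and the error estimates of~\cite{FTW} in both regimes.
Persistence statements of a similar kind are announced, with proofs deferred, in remarks in~\cite[\S\S4--5]{FTW}.
Since only nearby cones are needed, the implicit function theorem replaces the ODE analysis.

It remains to find barriers for two model cones.
In Section~\ref{sec:small}, the model is the one-phase cone called $U_{7,2}$ in~\cite{FTW}, which is an algebraic function.
The subsolution is the one used there, with its exponent moved slightly.
The supersolution is our main new ingredient.
It consists of one smooth piece, and its verification amounts to the negativity of four quintic polynomials on $[0,1]$.
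In Section~\ref{sec:large}, the barrier for a Lawson cone is its defining quadric times a power of the radius.
Functions of this type go back to Bombieri, De~Giorgi and Giusti~\cite{BDG} and to Massari and Miranda~\cite{MM}; see~\cite{Lew,Cui} for later variants.

\section{Preliminaries}\label{sec:prelim}

We write points of $\bR^{n+1}_+$ as $(z',z)\in\bR^n\times[0,\infty)$.
We set $\Pi:=\{z=0\}$ and let $\bS^n_+$ be the closed upper hemisphere.
The operators $\nabla$ and $\Delta$ act on $z'$ only, while $D$ and $\dv$ act on all variables.
For a Caccioppoli set $E\subset\bR^{n+1}_+$ and a ball $B$ centered at the origin, let
\[
\cA^\theta(E;B):=P(E;B\cap\{z>0\})-\cos\theta\,\cH^n(\partial^*E\cap\Pi\cap B).
\]
The set $E$, or its interface, \textit{minimizes} $\cA^\theta$ if $\cA^\theta(E;B)\le\cA^\theta(G;B)$ whenever $E\triangle G\Subset B$.
In that case the complement of $E$ minimizes $\cA^{\pi-\theta}$.

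\subsection{The rescaled capillary problem}
For $\lambda\ge0$ and $b\in\bR$, define
\begin{align*}
\cN_\lambda F&:=F_z^2\,\Delta F-2F_z\,\nabla F\cdot\nabla F_z+|\nabla F|^2F_{zz}+\lambda\big(|\nabla F|^2\Delta F-\nabla^2F(\nabla F,\nabla F)\big),\\
\cB_bF&:=F_z-b\,|\nabla F|.
\end{align*}
These operators measure the mean curvature and the contact angle of the level sets of $F$, after the vertical direction is scaled by $\sqrt\lambda$.
Indeed, where $DF\ne0$ we have
\begin{equation}\label{eq:geom}
\cN_1F=|DF|^3\dv\frac{DF}{|DF|},\qquad
\operatorname{sgn}\cB_{\cot\theta}F=\operatorname{sgn}\Big(\frac{F_z}{|DF|}-\cos\theta\Big),
\end{equation}
and for $\lambda>0$ the function $\tilde F(z',z):=F(z',z/\sqrt\lambda)$ satisfies, at corresponding points,
\begin{equation}\label{eq:scale}
\cN_1\tilde F=\lambda^{-1}\cN_\lambda F,\qquad \cB_{b/\sqrt\lambda}\tilde F=\lambda^{-1/2}\cB_bF .
\end{equation}
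If $F_z>0$ and a level set of $F$ is the graph $\{z=W(z')\}$, then along this graph
\begin{equation}\label{eq:graph}
\cN_\lambda F=-F_z^3\big((1+\lambda|\nabla W|^2)\Delta W-\lambda\nabla^2W(\nabla W,\nabla W)\big),\qquad
\cB_bF=F_z(1-b|\nabla W|).
\end{equation}
Thus $\lambda=0$ gives the one-phase problem.

\subsection{Barriers and minimality}
A \textit{regular cone} $\bC$ is the cone over a smooth compact hypersurface $\Sigma\subset\bS^n_+$ that meets $\Pi$ transversally, exactly along $\partial\Sigma$, and divides $\bS^n_+$ into two compact regions $K_\pm$ with $K_+\cap K_-=\Sigma$.
We let $E_\pm$ be the cone over $K_\pm\setminus\Sigma$.
A \textit{defining function} on the side $E_\pm$ is a function $F$ that is homogeneous of positive degree and smooth on $\overline{E_\pm}\setminus\{0\}$, with
\[
\pm F>0\ \text{ on }K_\pm\setminus\Sigma,\qquad F=0\ \text{ and }\ DF\ne0\ \text{ on }\Sigma .
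\]
By Euler's identity, $DF\neq0$ on all of $K_\pm$.
We call $\bC$ a \textit{$(\lambda,b)$-cone} if $\cN_\lambda F=0$ on $\Sigma$ and $\cB_bF=0$ on $\partial\Sigma$.
This does not depend on the choice of $F$, because multiplying $F$ by a positive function $h$ multiplies these two quantities on $\{F=0\}$ by $h^3$ and $h$.

\begin{definition}
A \textit{barrier} for a $(\lambda,b)$-cone on the side $E_\pm$ is a defining function $F$ such that, for some $\kappa>0$,
\begin{equation}\label{eq:barrier}
\pm\,\cN_\lambda F\ge\kappa|F|\ \text{ on }K_\pm,\qquad \pm\,\cB_bF\ge\kappa|F|\ \text{ on }K_\pm\cap\Pi .
\end{equation}
\end{definition}

The next lemma is the sub-calibration argument of~\cite{DP} and~\cite[\S2]{FTW}.

\begin{lemma}\label{lem:min}
Let $\lambda>0$ and $\cot\theta=b/\sqrt\lambda$.
If a $(\lambda,b)$-cone has barriers $F_\pm$ on both sides, then the image of $E_-$ under $(z',z)\mapsto(z',\sqrt\lambda\,z)$ minimizes $\cA^\theta$.
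\end{lemma}

\begin{proof}
By~\eqref{eq:scale} we may assume that $\lambda=1$.
Set $Z:=DF_\pm/|DF_\pm|$ on $\overline{E_\pm}\setminus\{0\}$.
On $\bC$ both definitions give the outer unit normal of $E:=E_-$, so $Z$ is a locally Lipschitz unit vector field on $\bR^{n+1}_+\setminus\{0\}$.

Suppose that $E\triangle G\Subset B$, and let $v:=\chi_G-\chi_E$, so that $\pm v\ge0$ on $E_\pm$.
By~\eqref{eq:geom} and~\eqref{eq:barrier}, we have $v\dv Z\ge0$ almost everywhere, and the trace of $v$ satisfies $v\,(Z\cdot e_{n+1}-\cos\theta)\ge0$ on $\Pi$.
The divergence theorem gives
\begin{align*}
0\le\int v\dv Z&=\int_{\partial^*G\cap B\cap\{z>0\}}Z\cdot\nu_G-\cH^n(\bC\cap B)-\int_\Pi v\,Z\cdot e_{n+1}\\
&\le\cA^\theta(G;B)-\cA^\theta(E;B).
\end{align*}
The origin causes no difficulty, since cutting off $Z$ in a ball of radius $\delta$ around it produces an error that vanishes as $\delta\downarrow0$.
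\end{proof}

\subsection{Persistence of barriers}
Let $F$ be a defining function.
By transversality, $\nabla F\ne0$ on $\partial\Sigma$.
Hence $|F|$ is comparable to the distance from $\Sigma$ on $K_\pm$, and to the distance from $\partial\Sigma$ on $K_\pm\cap\Pi$.
The mean value theorem then yields the following fact, on either of the sets $K_\pm$ and $K_\pm\cap\Pi$:
\begin{equation}\label{eq:hadamard}
\text{if $h_j=0$ on $\Sigma$, and $h_j\to0$ uniformly and in $C^1$ near $\Sigma$, then }\ |h_j|\le o(1)\,|F| .
\end{equation}

\begin{lemma}\label{lem:open}
Let $\bC$ be a $(\lambda,b)$-cone with barriers on both sides.
Let $\bC_j$ be $(\lambda_j,b_j)$-cones such that $(\lambda_j,b_j)\to(\lambda,b)$ and the links $\Sigma_j$ converge smoothly to $\Sigma$ as hypersurfaces with boundary, the sides being labeled compatibly.
Then $\bC_j$ has barriers on both sides for all large $j$.
\end{lemma}

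\begin{proof}
Choose a vector field on $\bS^n_+$ that is transverse to $\Sigma$ and tangent to the equator.
In the coordinates given by its flow, $\Sigma_j$ is a small graph over $\Sigma$.
Cutting off the graphing function, we obtain diffeomorphisms $\Psi_j$ of $\bS^n_+$ that take $\Sigma$ to $\Sigma_j$ and converge smoothly to the identity.
Extend them to be homogeneous of degree one.

Let $F$ be a barrier on $E_\pm$.
Then $F_j:=F\circ\Psi_j^{-1}$ is a defining function for $\bC_j$.
Consider the differences
\[
(\cN_{\lambda_j}F_j)\circ\Psi_j-\cN_\lambda F\ \text{ on }K_\pm,\qquad
(\cB_{b_j}F_j)\circ\Psi_j-\cB_bF\ \text{ on }K_\pm\cap\Pi .
\]
They vanish on $\Sigma$ and on $\partial\Sigma$, respectively, because each cone solves its own equations.
By the chain rule, they tend to zero uniformly and in $C^1$ near these sets; for the second we use $\nabla F\ne0$ on $\partial\Sigma$.
By~\eqref{eq:hadamard}, both are eventually bounded in absolute value by $\frac\kappa2|F|$.
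Thus $F_j$ satisfies~\eqref{eq:barrier} with the constant $\frac\kappa2$.
\end{proof}

\section{Minimality for small contact angle}\label{sec:small}

In this section $n=7$ and $z'=(x,y)\in\bR^5\times\bR^2$.
We write $r:=|x|$, $s:=|y|$ and $t:=s^2/r^2$.

\subsection{The one-phase cone and its perturbations}
Let
\[
u:=r-\frac{s^2}{r}-\frac{s^4}{8r^3}=rf(t),\qquad f(t):=1-t-\frac{t^2}{8}.
\]
The identities $\Delta_xr^a=a(a+3)r^{a-2}$ and $\Delta_ys^a=a^2s^{a-2}$ show that $u$ is harmonic in $\{r>0\}$.
We denote the positive zero of $f$ by $t_0$, and introduce two related constants:
\[
t_0=2\sqrt6-4=0.898979\ldots,\qquad \mu:=1-t_0=\frac{t_0^2}{8},\qquad \ell:=\frac4{t_0}=2+\sqrt6=4.449489\ldots
\]
Then $f(t_0\xi)=(1-\xi)(1+\mu\xi)$.
On the boundary of $\Gamma:=\{s^2\le t_0r^2\}$, the norm $|\nabla u|$ equals the constant $c>0$ given by
\begin{equation}\label{eq:c}
c^2=4t_0(1+t_0)f'(t_0)^2=\ell(1+\mu)^2(1+t_0).
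\end{equation}
By~\eqref{eq:graph}, the graph $\bC_0$ of $u$ over $\Gamma$ is a $(0,1/c)$-cone.
We take $E_-$ to be the region below this graph.

\begin{lemma}\label{lem:near-small}
For small $\lambda>0$, there is an $O(5)\times O(2)$-invariant $(\lambda,1/c_\lambda)$-cone $\bC_\lambda$, where $c_\lambda$ is continuous in $\lambda$.
As $\lambda\downarrow0$, we have $c_\lambda\to c$, and the link of $\bC_\lambda$ converges smoothly to that of $\bC_0$.
\end{lemma}

\begin{proof}
The restriction of $u$ to $\Gamma\cap\bS^6$ is a positive Dirichlet eigenfunction with eigenvalue $6$.
Hence $6$ is the first eigenvalue of this connected domain, and it is simple.
Let $\Omega:=\{t<t_1\}\cap\bS^6$ with $t_1$ slightly larger than $t_0$.
By strict monotonicity and continuity of the Dirichlet eigenvalues, $6$ lies strictly between the first two eigenvalues of $\Omega$.

We look for a one-homogeneous solution of
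\[
(1+\lambda|\nabla u_\lambda|^2)\Delta u_\lambda=\lambda\nabla^2u_\lambda(\nabla u_\lambda,\nabla u_\lambda)\ \text{ on }\Omega,\qquad u_\lambda=u\ \text{ on }\partial\Omega .
\]
The linearization at $\lambda=0$ is $\Delta_{\bS^6}+6$ with Dirichlet conditions, which is invertible.
The implicit function theorem in $C^{2,1/2}(\overline\Omega)$ gives a locally unique solution that depends continuously on $\lambda$.
It is invariant by uniqueness, and it converges smoothly to $u$ by the Schauder estimates.
Therefore $\{u_\lambda\ge0\}=\{t\le t_\lambda\}$ for some $t_\lambda\to t_0$.
By symmetry, $|\nabla u_\lambda|$ is a constant $c_\lambda$ on $\{t=t_\lambda\}$.
We let $\bC_\lambda$ be the graph of $u_\lambda$ over $\{t\le t_\lambda\}$ and apply~\eqref{eq:graph}.
\end{proof}

\subsection{Construction of a subsolution}

\begin{proposition}\label{prop:sub}
If $a<3$ is sufficiently close to $3$, then $F:=r^a(z-u)$ is a barrier for $\bC_0$ on $E_-$.
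\end{proposition}

\begin{proof}
Since $r$ is bounded below on $K_-$, the function $F$ is a defining function.
Its level set $\{F=-\Lambda\}$ is the graph of $W=u-\Lambda r^{-a}$, so~\eqref{eq:graph} gives
\[
-\cN_0F=r^{3a}\Delta W=a(3-a)\,r^{2a-2}|F| .
\]
This is the first inequality in~\eqref{eq:barrier}.
On $\Pi$ we have $\Lambda r^{-a}=rf(t)$, and hence
\[
|\nabla W|^2=G_a(t):=\big((1+a)f-2tf'\big)^2+4t(f')^2,\qquad G_a(t_0)=c^2 .
\]
For $a=3$ we find $G_3(t)=16-12t+6t^2+\frac14t^3$, so on $[0,t_0]$
\[
G_3'(t)\le-12+12t_0+\tfrac34t_0^2=-6(1-t_0)<0 .
\]
Thus $G_a'<0$ on $[0,t_0]$ for $a$ near $3$, and $|\nabla W|-c$ is at least a positive multiple of $t_0-t$.
As $|F|=r^{a+1}f(t)$ on $K_-\cap\Pi$, the second inequality in~\eqref{eq:barrier} follows from~\eqref{eq:graph}.
\end{proof}

\subsection{Construction of a supersolution}
The function $u$ is singular along $\{r=0\}$, and the upper leaves must cross this set.
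We therefore replace $r$ by a larger radius $R$ in the formula for $u$, and let the coefficients depend on $r/R$.
Set
\[
\eta:=1-\frac{r^2}{R^2},\qquad \xi:=\frac{s^2}{t_0R^2},\qquad w(\eta,\xi):=(1-\xi)\big(\alpha(\eta)+\beta(\eta)\xi\big),
\]
where
\begin{equation}\label{eq:ab}
\alpha:=1+0.62\,\eta-0.95\,\eta^2+0.5\,\eta^3,\qquad \beta:=\mu+0.15\,\eta+0.5\,\eta^2-0.5\,\eta^3 .
\end{equation}
The decimals in~\eqref{eq:ab} are exact; they were chosen by trial.
We record that
\[
\alpha+\beta=1+\mu+0.77\,\eta-0.45\,\eta^2,\qquad \alpha-\beta=t_0+0.47\,\eta-1.45\,\eta^2+\eta^3 .
\]

\begin{proposition}\label{prop:super}
On $\overline{E_+}\setminus\{0\}$, the equation $z=R\,w(\eta,\xi)$ has a unique solution $R>0$ with $(\eta,\xi)\in[0,1]^2$.
The function $F:=R^4\eta=R^4-r^2R^2$ is a barrier for $\bC_0$ on $E_+$.
\end{proposition}

\begin{proof}
\textbf{Step 1: $F$ is a defining function.}
On $[0,1]$ we have $\alpha'=0.62-1.9\eta+1.5\eta^2>0$ and $(\alpha+\beta)'\ge-0.13$, so $\alpha'+\beta'\xi\ge-0.13$.
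Also $0<\beta<1\le\alpha$.
For fixed $z'$, it follows that
\[
\partial_R(Rw)=(1-\xi)\big[\alpha+\beta\xi+2(1-\eta)(\alpha'+\beta'\xi)\big]+2\xi(\alpha-\beta+2\beta\xi)>0\quad\text{on }[0,1]^2 .
\]
The condition $(\eta,\xi)\in[0,1]^2$ means that $R\ge\max\{r,s/\sqrt{t_0}\}$.
At the left end of this range, $Rw$ equals $u(z')$ if $z'\in\Gamma$ and $0$ otherwise.
Moreover, $Rw\to\infty$ as $R\to\infty$.
This proves the first assertion.

Since $Rw$ is a smooth function of $(x,y,R)$ for $R>0$, the solution $R$ is smooth and one-homogeneous, with $R_z>0$.
The function $F$ is nonnegative and vanishes exactly where $R=r$, that is, on $\bC_0$.
Finally, $F_z=2R(2R^2-r^2)R_z>0$.

\smallskip\noindent\textbf{Step 2: The Laplacian of a leaf.}
On a level set $\{F=\Lambda\}$ with $\Lambda>0$, the relation $R^4-r^2R^2=\Lambda$ makes $R$ a function of $r$ alone, and $\eta=\Lambda R^{-4}$.
The level set is the graph of $W:=Rw(\eta,\xi)$ over $\{s^2\le t_0R(r)^2\}$.
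Differentiating the relation, we obtain
\begin{equation}\label{eq:Rprime}
R'=\frac{r}{R(1+\eta)},\qquad (R')^2=\frac{1-\eta}{(1+\eta)^2},\qquad r\frac{d}{dr}=\frac{1-\eta}{1+\eta}\,R\frac{d}{dR}.
\end{equation}
For any exponent $J$, we have $\Delta_xR^J=(5+r\frac{d}{dr})\big(JR^{J-2}(1+\eta)^{-1}\big)$, which gives
\[
\Delta_xR^J=\frac{R^{J-2}}{(1+\eta)^3}\,Q_J(\eta),\qquad Q_J(\eta):=J\big[(J+3)+14\eta+(3-J)\eta^2\big].
\]
Each term $R\eta^l\xi^i$ of $W$ is a constant multiple of $s^{2i}R^{1-2i-4l}$.
Therefore
\[
(1+\eta)^3R\,\Delta(R\eta^l\xi^i)=\eta^l\big[Q_{1-2i-4l}\,\xi^i+\ell\,i^2(1+\eta)^3\xi^{i-1}\big].
\]
Summing over the terms of $w=\alpha-(\alpha-\beta)\xi-\beta\xi^2$, we find
\begin{equation}\label{eq:lap}
(1+\eta)^3R\,\Delta W=T_0-T_1\xi-T_2\xi^2-\ell(1+\eta)^3(\alpha-\beta+4\beta\xi),
\end{equation}
where
\begin{align*}
T_0&=Q_1+0.62\eta\,Q_{-3}-0.95\eta^2Q_{-7}+0.5\eta^3Q_{-11}\\
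&=4+14\eta-50.64\eta^2+125.94\eta^3-10.5\eta^4-77\eta^5,\\
T_1&=t_0Q_{-1}+0.47\eta\,Q_{-5}-1.45\eta^2Q_{-9}+\eta^3Q_{-13}\\
&=-t_0(2+14\eta+4\eta^2)+4.7\eta-111.2\eta^2+293.9\eta^3-25.4\eta^4-208\eta^5,\\
T_2&=\mu Q_{-3}+0.15\eta\,Q_{-7}+0.5\eta^2Q_{-11}-0.5\eta^3Q_{-15}\\
&=-\mu(42\eta+18\eta^2)+4.2\eta+29.3\eta^2-177.5\eta^3+28\eta^4+135\eta^5 .
\end{align*}
The right-hand side of~\eqref{eq:lap} vanishes at $\eta=0$, because $\ell t_0=4$ and $2\ell\mu=t_0$.
We may thus write
\begin{equation}\label{eq:interior}
(1+\eta)^3R\,\Delta W=\eta\big[P_0(1-\xi)^2+P_1\,\xi(1-\xi)+P_2\,\xi^2\big],
\end{equation}
for the polynomials $P_0,P_1,P_2$ in $\eta$ defined by
\begin{align*}
\eta P_0&=T_0-\ell(1+\eta)^3(\alpha-\beta),\\
\eta P_1&=2T_0-T_1-2\ell(1+\eta)^3(\alpha+\beta),\\
\eta P_2&=T_0-T_1-T_2-\ell(1+\eta)^3(\alpha+3\beta).
\end{align*}

\smallskip\noindent\textbf{Step 3: The slope of a leaf.}
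The leaf meets $\Pi$ where $\xi=1$, that is, along $s=\sqrt{t_0}\,R(r)$.
There $W_s=-2(\alpha+\beta)/\sqrt{t_0}$ and $W_r=-\sqrt{t_0}\,R'W_s$.
Hence $|\nabla W|^2=\ell(\alpha+\beta)^2(1+t_0(R')^2)$.
By~\eqref{eq:c} and~\eqref{eq:Rprime},
\begin{equation}\label{eq:boundary}
(1+\eta)^2\big(|\nabla W|^2-c^2\big)=\ell\,\eta P_3\quad\text{on }\{\xi=1\},
\end{equation}
where the polynomial $P_3$ is defined by
\[
\eta P_3=(\alpha+\beta)^2\big[(1+\eta)^2+t_0(1-\eta)\big]-(1+\mu)^2(1+t_0)(1+\eta)^2 .
\]

\smallskip\noindent\textbf{Step 4: The four polynomials are negative on $[0,1]$.}
The table lists their coefficients, each rounded \textit{up} to two decimals.
Every row therefore bounds its polynomial from above on $[0,1]$.
\[
\begin{array}{c|rrrrrr}
 &1&\eta&\eta^2&\eta^3&\eta^4&\eta^5\\ \hline
P_0&-0.09&-62.46&130.58&-6.58&-83.89&-4.44\\
P_1&-0.36&-32.43&-60.36&9.57&58.01&0\\
P_2&-0.22&2.56&-13.43&-11.85&6.91&4.45\\
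P_3&-0.04&0.03&-0.05&-0.77&-0.47&0.21
\end{array}
\]
We use that $\eta^i\ge\eta^{i+1}$ on $[0,1]$.
\begin{itemize}
\item We have $P_0\le-0.09+\eta\,(131\eta-62-90\eta^3)\le-0.09$. Indeed, $31+31+90\eta^3\ge132\eta$ by the AM--GM inequality, since $90\cdot31^2>44^3$.
\item We have $P_1\le-0.36$, since $32.43+60.36>9.57+58.01$.
\item Since $11.85>6.91+4.45$, we have $P_2\le-0.22+2.56\eta-13.43\eta^2$. This quadratic has negative discriminant, so it is negative.
\item We have $P_3\le-0.04+0.03<0$.
\end{itemize}
On the compact set $K_+$, the functions $R$ and $F_z$ lie between positive constants, and $F$ is comparable to $\eta$.
Hence~\eqref{eq:graph}, \eqref{eq:interior} and~\eqref{eq:boundary} give both inequalities in~\eqref{eq:barrier}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
By Propositions~\ref{prop:sub} and~\ref{prop:super}, the cone $\bC_0$ has barriers on both sides.
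By Lemmas~\ref{lem:open} and~\ref{lem:near-small}, so does $\bC_\lambda$ for all small $\lambda>0$.
Lemma~\ref{lem:min} then shows that its vertical rescaling minimizes $\cA^\theta$ for $\tan\theta=\sqrt\lambda\,c_\lambda$.
This angle is positive, is continuous in $\lambda$, and tends to $0$ with $\lambda$, so it takes every sufficiently small positive value.
The link is a product of $\bS^4$ with a disc, so the cone is not flat.
Its vertex is therefore a singular point, and it is the only one.
\end{proof}

\section{Minimality for large contact angle}\label{sec:large}

Fix $(n,k)$ as in Theorem~\ref{thm:large} and set $k':=n-k-1\ge1$.
We write $z'=(x,y)\in\bR^{k'+1}\times\bR^k$ and $Y:=(y,z)\in\bR^{k+1}_+$.
The model is the halved Lawson cone $\mathbf L:=\{k|x|^2=k'|Y|^2\}$, with $E_+:=\{k|x|^2<k'|Y|^2\}$.

\subsection{A barrier for the free-boundary cone}

\begin{proposition}\label{prop:lawson}
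The cone $\mathbf L$ is a $(1,0)$-cone with barriers on both sides.
\end{proposition}

\begin{proof}
Write $|Y|=\rho\cos\phi$ and $|x|=\rho\sin\phi$, and set
\[
\gamma:=\frac{k-k'}{n-1},\qquad h:=\cos2\phi-\gamma,\qquad m:=\frac n2,\qquad F_0:=\rho^mh .
\]
Then $F_0$ is a positive multiple of $\rho^{m-2}(k'|Y|^2-k|x|^2)$, so it is a defining function on both sides.
On the unit sphere, $DF_0$ has radial component $mh$ and angular component $-2\sin2\phi$.
Its norm $\omega$ satisfies
\[
\omega^2=m^2h^2+4\sin^22\phi,\qquad \omega\omega'=2\sin2\phi\,(4\cos2\phi-m^2h).
\]
A field that is homogeneous of degree zero, with radial and angular components $Z_1(\phi)$ and $Z_2(\phi)$, has divergence
\[
nZ_1+Z_2'+(k'\cot\phi-k\tan\phi)Z_2=nZ_1+Z_2'+\frac{(n-1)h}{\sin2\phi}\,Z_2
\]
on the unit sphere.
Applying this to $DF_0/|DF_0|$, we obtain
\[
\cN_1F_0=h\big[(nm-2n+2)\,\omega^2-4m^2(h\cos2\phi+\sin^22\phi)\big]=h\,q(h).
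\]
Substituting $\cos2\phi=h+\gamma$ and $m=\frac n2$ gives
\[
q(h)=\tfrac18(n-2)^2(n^2-16)\,h^2-(n-4)(3n-4)\gamma\,h+(n^2-8n+8)(1-\gamma^2).
\]
For the Simons cone, $(n,k)=(7,3)$, this is $q=\frac{825}{8}h^2+1>0$.
In general, $q$ is positive provided that its discriminant is negative, which means that
\begin{equation}\label{eq:disc}
\frac{(k-k')^2}{4kk'}=\frac{\gamma^2}{1-\gamma^2}<\frac{(n-2)^2(n+4)(n^2-8n+8)}{2(3n-4)^2(n-4)} .
\end{equation}
For $n=7$ and $k\in\{2,4\}$, this reads $\frac18<\frac{275}{1734}$.
For $n\ge8$, the left-hand side is at most $\frac{(n-3)^2}{4(n-2)}\le\frac{6n-23}{24}$.
The right-hand side is at least $\frac9{200}(n+4)(n-6)$, because $\frac{n-2}{3n-4}\ge\frac3{10}$ and $\frac{n^2-8n+8}{n-4}\ge n-6$.
The second bound exceeds the first at $n=8$ and grows faster, so~\eqref{eq:disc} holds.

Thus $F_0$ satisfies the first inequality in~\eqref{eq:barrier} on both sides.
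Since also $\partial_zF_0=0$ on $\Pi$, the cone $\mathbf L$ is a $(1,0)$-cone.
Now let $F:=(1+\delta z/\rho)F_0$ with $\delta>0$ small.
The difference $\cN_1F-\cN_1F_0$ vanishes on $\mathbf L$ and tends to zero in $C^1(\bS^n_+)$ with $\delta$.
By~\eqref{eq:hadamard}, the first inequality in~\eqref{eq:barrier} persists for $F$.
The second holds because $\cB_0F=F_z=\delta F$ on the equator.
\end{proof}

\subsection{Nearby cones}

\begin{lemma}\label{lem:near-large}
For small $|b|$, there is an $O(n-k)\times O(k)$-invariant $(1,b)$-cone $\mathbf L_b$ whose link converges smoothly to that of $\mathbf L$ as $b\to0$.
\end{lemma}

\begin{proof}
We look for a cone of the form $\{|x|=V(Y)\}$, with $V$ positive and one-homogeneous.
In terms of the function $V-|x|$, the two conditions for a $(1,b)$-cone become
\[
\Delta_YV-\frac{D^2V(DV,DV)}{1+|DV|^2}=\frac{k'}{V}\ \text{ on }\bS^k_+,\qquad V_z=b\sqrt{1+|\nabla_yV|^2}\ \text{ on }\partial\bS^k_+ .
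\]
For $b=0$, these are solved by $V_0=\sqrt{k'/k}\,|Y|$.
The term $D^2V(DV,DV)$ vanishes at $V_0$ together with its first variation, since $DV_0$ is radial and the Hessian of a one-homogeneous function annihilates the radial direction.
The linearization at $V_0$ is therefore $\Delta_{\bS^k}+2k$ with Neumann conditions.
It is invertible, because the Neumann eigenvalues of the hemisphere are among the numbers $i(i+k-1)=0,\,k,\,2k+2,\ldots$, none of which equals $2k$.
The implicit function theorem in $C^{2,1/2}(\bS^k_+)$ gives a locally unique solution $V_b$.
It is $O(k)$-invariant by uniqueness, and it converges smoothly to $V_0$ by the Schauder estimates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
By Proposition~\ref{prop:lawson} and Lemmas~\ref{lem:open} and~\ref{lem:near-large}, the cone $\mathbf L_b$ has barriers on both sides for all small $|b|$.
By Lemma~\ref{lem:min}, it minimizes $\cA^\theta$ for $\cot\theta=b$.
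Its link is diffeomorphic to $\bS^{k'}\times\bS^k_+$, so it is not flat and its vertex is an isolated singular point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds are~\cite[Theorem~1.1]{CEL}, as stated in the introduction.
Theorem~\ref{thm:small} gives $d(\theta)\le7$ for $\theta$ near $0$, and taking complements gives the same bound for $\theta$ near $\pi$.
Theorem~\ref{thm:large} with $(n,k)=(7,3)$ gives $d(\theta)\le7$ for $\theta$ near $\frac\pi2$.
\end{proof}

\end{document}
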